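\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Two-phase Bernoulli branching points in 2D]{Two-phase Bernoulli branching points in 2D\\ via the similarity principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35R35}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ferreri, Spolaor and Velichkov: the branching points of the planar two-phase Bernoulli problem are isolated, for any two positive Bernoulli constants. We compare the logarithms of the complex gradients of the two phases. The square of their difference, suitably defined, vanishes at every branching point and is a holomorphic function times a continuous factor with no zeros.
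\end{abstract}

\maketitle

\section{Introduction}

We study the points at which the two free boundaries of the two-phase Bernoulli problem separate. Fix constants $\Lambda^+,\Lambda^->0$ and let $B_1$ be the unit disc of $\R^2=\C$. Given $u\in C^{0,1}(B_1)$, put $\Omega_\pm:=\{\pm u>0\}$ and $\Gamma_\pm:=\partial\Omega_\pm\cap B_1$, and let $u^\pm$ be the restriction of $u$ to $\overline\Omega_\pm\cap B_1$. We call $u$ a \emph{solution} if, for some $\alpha\in(0,1)$, the boundaries $\Gamma_\pm$ and the functions $u^\pm$ are of class $C^{1,\alpha}$, and
\begin{equation}\label{e:system}
\begin{cases}
\Delta u=0&\text{in }\Omega_+\cup\Omega_-,\\
|\nabla u^\pm|^2=\Lambda^\pm&\text{on }\Gamma_\pm\setminus\Gamma_\mp,\\
|\nabla u^+|^2-\Lambda^+=|\nabla u^-|^2-\Lambda^-\ge0&\text{on }\Gamma_+\cap\Gamma_-.
\end{cases}
\end{equation}
The problem goes back to Alt, Caffarelli and Friedman \cite{ACF}, and minimizers of their functional have this regularity by \cite{SV,DSV1}. The set of \emph{branching points} of $u$ is
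\[
\mathcal B(u):=\Gamma_+\cap\Gamma_-\cap\overline{\operatorname{int}\{u=0\}}.
\]
Our purpose is to give an elementary proof of the main result of \cite{FSV2}.

\begin{theorem}[Ferreri--Spolaor--Velichkov]\label{t:main}
For every solution $u$ of \eqref{e:system}, the set $\mathcal B(u)$ is locally finite in $B_1$.
\end{theorem}

The proof below does not use the inequality in the last line of \eqref{e:system}. It also shows that the zero phase opens at a finite power rate (Remark \ref{r:cusp}).

The classical results of this type in the plane are those of Lewy \cite{Lewy} for the thin obstacle problem and of Sakai \cite{Sakai} for the obstacle problem. De Philippis, Spolaor and Velichkov \cite{DSV2} proved Theorem \ref{t:main} by a conformal hodograph transform, assuming that $\Lambda^\pm=1$ and that facing one-phase arcs have equal length. The only proof of the general case that we know of is the one in \cite{FSV2}. There, following \cite{HHP,Traizet}, the phases are turned into two minimal surfaces with capillary boundary conditions. These are written as graphs solving a nonlinear thin two-membrane problem, whose difference solves a thin obstacle problem with variable coefficients. The main theorem of \cite{FSV1}, which rests on solving a Beltrami equation with measurable coefficients, then reduces the claim to Lewy's theorem.

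We keep one idea from \cite{FSV2}, namely the rule that decides which point of $\Omega_-$ is to be compared with a given point of $\Omega_+$ (see Remark \ref{r:credit}). From \cite{DSV2} we take the conformal hodograph transform, and the classical device of squaring a function whose boundary values are real or imaginary before reflecting it. The new observation is that, under this rule, the difference $Q$ of the logarithmic gradients of the two phases satisfies a pointwise inequality
\[
|\dbar Q(\zeta)|\le C\,(\im\zeta)^{\alpha-1}\,|Q(\zeta)|.
\]
This replaces the minimal surfaces, the thin obstacle problems and the quasiconformal maps by a single Cauchy integral. We prove the inequality in Section \ref{s:inequality}. In Section \ref{s:similarity} we check that the similarity principle of Carleman, Bers and Vekua \cite{Carleman,Bers,Vekua} holds with this weight, and in Section \ref{s:conclusion} we apply it to $Q^2$. No result of the works cited above is used in the proofs.

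\section{A Cauchy--Riemann inequality for the two phases}\label{s:inequality}

In this section we construct the function $Q$ near a given branching point, which we move to the origin. The sets $\Omega_\pm$ are disjoint, so their boundaries are tangent at $0$. After a rotation we have, in a small square centered at $0$,
\[
\Omega_+=\{y>\eta_+(x)\},\qquad \Omega_-=\{y<\eta_-(x)\},\qquad \operatorname{int}\{u=0\}=\{\eta_-(x)<y<\eta_+(x)\},
\]
where $\eta_-\le\eta_+$ are $C^{1,\alpha}$ functions with $\eta_\pm(0)=\eta_\pm'(0)=0$. We set
\[
\gamma_\pm(x):=x+i\eta_\pm(x),\qquad \theta_\pm(x):=\arctan\eta_\pm'(x),\qquad m_\pm(x):=\frac{|\nabla u^\pm(\gamma_\pm(x))|}{\sqrt{\Lambda^\pm}}.
\]
The one-phase condition, and the fact that each zero of $\eta_+-\eta_-$ is a minimum, give
\begin{equation}\label{e:alternative}
m_+=m_-=1\quad\text{on }\{\eta_-<\eta_+\},\qquad\qquad \theta_+=\theta_-\quad\text{on }\{\eta_-=\eta_+\}.
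\end{equation}
The abscissa of a branching point lies in the second set and in the closure of the first. Hence
\begin{equation}\label{e:branching}
m_+(x)=m_-(x)=1\quad\text{and}\quad\theta_+(x)=\theta_-(x)\qquad\text{whenever }\gamma_+(x)\in\mathcal B(u).
\end{equation}
Finally, for every $x$ we have
\begin{equation}\label{e:balance}
\Lambda^+m_+^2+\Lambda^-=\Lambda^-m_-^2+\Lambda^+.
\end{equation}
Indeed, on $\{\eta_-=\eta_+\}$ this is the equality in the last line of \eqref{e:system}, and elsewhere $m_\pm=1$.

We write $\zeta=\xi+it$ and $\dbar=\frac12(\partial_\xi+i\partial_t)$, and we put $B_r^+:=B_r\cap\{t>0\}$ and $B_r':=B_r\cap\{t=0\}$. Constants may depend on $u$ and on the branching point.

\begin{proposition}\label{p:Q}
There are $r,C>0$, a complex-valued function $Q\in C^0(\overline{B_r^+})\cap C^1(B_r^+)$, and a real $C^1$ function $\xi_+$ with $\xi_+(0)=0$ and $\xi_+'(0)=1$, such that
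\begin{align}
Q(\xi_+(x))&=\log\big(m_+(x)m_-(x)\big)-i\big(\theta_+(x)-\theta_-(x)\big)&&\text{for $x$ near $0$},\label{e:trace}\\
|\dbar Q|&\le C\,t^{\alpha-1}|Q|&&\text{in }B_r^+.\label{e:dbar}
\end{align}
\end{proposition}

\begin{proof}
We flatten each phase conformally, and then align the two by a horizontal shift.

\medskip
\noindent\textbf{Step 1. Conformal coordinates.}
The function $G_\pm:=(u^\pm_y+iu^\pm_x)/\sqrt{\Lambda^\pm}$ is holomorphic in $\Omega_\pm$ and $C^{0,\alpha}$ up to $\Gamma_\pm$. On $\Gamma_\pm$, the vector $\nabla u^\pm$ is a nonnegative multiple of the upward normal $(-\sin\theta_\pm,\cos\theta_\pm)$, so
\[
G_\pm\circ\gamma_\pm=m_\pm e^{-i\theta_\pm}.
\]
In particular $G_\pm(0)=1$, by \eqref{e:branching}. Let $\Phi_\pm$ be the primitive of $G_\pm$ near $0$ with $\Phi_\pm(0)=0$; then $\im\Phi_\pm=u^\pm/\sqrt{\Lambda^\pm}$. Any $C^1$ extension of $\Phi_\pm$ across $\Gamma_\pm$ is a diffeomorphism near $0$, and its imaginary part vanishes on $\Gamma_\pm$ and increases with $y$. Thus $\Phi_\pm$ is a $C^1$ diffeomorphism from a neighborhood of $0$ in $\overline\Omega_\pm$ onto a neighborhood of $0$ in $\{\pm t\ge0\}$. For small $R>0$, using the principal logarithm, we can therefore define on $\overline{B_R^+}$
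\[
h_+(\zeta):=\log G_+\big(\Phi_+^{-1}(\zeta)\big),\qquad h_-(\zeta):=-\overline{\log G_-\big(\Phi_-^{-1}(\bar\zeta)\big)}.
\]
Both functions are holomorphic in $B_R^+$, belong to $C^{0,\alpha}(\overline{B_R^+})$ and vanish at $0$. The functions $\xi_\pm:=\Phi_\pm\circ\gamma_\pm$ are real and vanish at $0$. Since $\gamma_\pm'=e^{i\theta_\pm}/\cos\theta_\pm$, we have
\begin{equation}\label{e:boundary}
\xi_\pm'=\frac{m_\pm}{\cos\theta_\pm},\qquad h_\pm\circ\xi_\pm=\pm\log m_\pm-i\theta_\pm.
\end{equation}

\medskip
\noindent\textbf{Step 2. A common parameter on the two free boundaries.}
We define
\[
J(w):=\Lambda^+e^{w}+\Lambda^-e^{-w},\qquad s_\pm(\zeta):=\re\int_0^\zeta J(h_\pm(w))\,dw,
\]
so that $s_\pm\in C^1(\overline{B_R^+})$ and $ds_\pm=\re\big[J(h_\pm)\,d\zeta\big]$. By \eqref{e:boundary},
\[
(s_\pm\circ\xi_\pm)'=\Big(\Lambda^\pm m_\pm+\frac{\Lambda^\mp}{m_\pm}\Big)\cos\theta_\pm\cdot\frac{m_\pm}{\cos\theta_\pm}=\Lambda^\pm m_\pm^2+\Lambda^\mp.
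\]
By \eqref{e:balance} the result is the same for both signs. Integrating from $0$, we get
\begin{equation}\label{e:common}
s_+(\xi_+(x))=s_-(\xi_-(x))\qquad\text{for $x$ near $0$}.
\end{equation}

\medskip
\noindent\textbf{Step 3. The shift and the definition of $Q$.}
As $J(0)>0$, we can decrease $R$ so that
\begin{equation}\label{e:monotone}
\partial_\xi s_-=\re J(h_-)\ge c>0\qquad\text{in }\overline{B_R^+}.
\end{equation}
Then $s_-(-R/2)<0=s_+(0)<s_-(R/2)$, and by continuity there is $r\in(0,R/4)$ such that
\[
s_-(-R/2+it)<s_+(\zeta)<s_-(R/2+it)\qquad\text{for all }\zeta=\xi+it\in\overline{B_r^+}.
\]
For each such $\zeta$, by \eqref{e:monotone}, there is exactly one \emph{real} number $\rho(\zeta)$ with $|\xi+\rho(\zeta)|\le R/2$ and
\begin{equation}\label{e:shift}
s_-\big(\zeta+\rho(\zeta)\big)=s_+(\zeta).
\end{equation}
The function $\rho$ is continuous on $\overline{B_r^+}$ by uniqueness and compactness, and it is $C^1$ in $B_r^+$ by the implicit function theorem. We set
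\[
Q(\zeta):=h_+(\zeta)-h_-\big(\zeta+\rho(\zeta)\big).
\]
By \eqref{e:common} and uniqueness, $\xi_+(x)+\rho(\xi_+(x))=\xi_-(x)$ for $x$ near $0$. So \eqref{e:trace} follows from \eqref{e:boundary}.

\medskip
\noindent\textbf{Step 4. The differential inequality.}
We differentiate \eqref{e:shift} in $B_r^+$. Since $h_-(\zeta+\rho)=h_+-Q$, we obtain $\re\big[J(h_+-Q)(d\zeta+d\rho)\big]=\re\big[J(h_+)\,d\zeta\big]$. As $\rho$ is real, this reads
\[
\re J(h_+-Q)\;d\rho=\re\Big[\big(J(h_+)-J(h_+-Q)\big)\,d\zeta\Big].
\]
The coefficient of $d\rho$ is at least $c$ by \eqref{e:monotone}, and $J$ is Lipschitz on bounded sets. Therefore
\begin{equation}\label{e:key}
|\nabla\rho|\le C|Q|\qquad\text{in }B_r^+.
\end{equation}
The disc of center $\zeta+\rho(\zeta)$ and radius $t$ lies in $B_R^+$, and on it $h_-$ has oscillation at most $Ct^\alpha$. Cauchy's estimate thus gives $|h_-'(\zeta+\rho)|\le Ct^{\alpha-1}$. Since $h_\pm$ are holomorphic, the chain rule and \eqref{e:key} yield
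\[
|\dbar Q|=\big|h_-'(\zeta+\rho)\,\dbar\rho\big|\le C\,t^{\alpha-1}|Q|.\qedhere
\]
\end{proof}

\begin{remark}\label{r:credit}
Up to a common constant factor, $s_\pm\circ\Phi_\pm$ are the first components $\psi_1^\pm$ of the Weierstrass parametrizations in \cite[Section 2]{FSV2}. So \eqref{e:shift} pairs the same points as the graph coordinates of \cite[Sections 3--4]{FSV2}. The estimate \eqref{e:key} holds because, in conformal coordinates, a single function $J$ produces both $s_+$ and $s_-$.
\end{remark}

\section{Similarity principle up to the boundary}\label{s:similarity}

The similarity principle is usually stated for coefficients in $L^p$ with $p>2$, which covers the weight $t^{\alpha-1}$ only if $\alpha>1/2$. The classical argument works for every $\alpha$, and we give it in full.

\begin{lemma}\label{l:similarity}
Let $\alpha\in(0,1)$. Suppose that $F\in C^0(\overline{B_r^+})\cap C^1(B_r^+)$ is real on $B_r'$ and satisfies $|\dbar F|\le Ct^{\alpha-1}|F|$ in $B_r^+$. Then $F=e^{\omega}H$ on $B_r^+\cup B_r'$, where $\omega$ is continuous and $H$ is holomorphic in the whole disc $B_r$.
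\end{lemma}

\begin{proof}
Extend $F$ continuously to $B_r$ by $F(\bar\zeta):=\overline{F(\zeta)}$. Then $|\dbar F|\le C|t|^{\alpha-1}|F|$ in $B_r\setminus B_r'$. Let $a:=\dbar F/F$ at the points of $B_r\setminus B_r'$ where $F\ne0$, and $a:=0$ in the rest of $\C$. Thus $\dbar F=aF$ in $B_r\setminus B_r'$, and $|a|\le C|t|^{\alpha-1}$. In particular, the integral of $|a|$ over any disc of radius $\delta$ is at most $C\delta^{1+\alpha}$. Summing over dyadic annuli, we find
\[
\int_{B_\delta(\zeta)}\frac{|a(w)|}{|\zeta-w|}\,dA(w)\le C\sum_{j\ge0}(2^{-j}\delta)^{\alpha}\le C\delta^\alpha\qquad\text{for all }\zeta\in\C,\ \delta>0.
\]
Hence the Cauchy transform
\[
\omega(\zeta):=\frac1\pi\int_\C\frac{a(w)}{\zeta-w}\,dA(w)
\]
is continuous, being the uniform limit of the continuous functions obtained by smoothly cutting off the kernel near its pole. Since $1/(\pi\zeta)$ is a fundamental solution of $\dbar$, we have $\dbar\omega=a$ in the sense of distributions. The mollifications $\omega_\eps$ therefore satisfy $\omega_\eps\to\omega$ uniformly on $B_r$ and $\dbar\omega_\eps\to a$ in $L^1$, so
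\[
\dbar\big(e^{-\omega_\eps}F\big)=(a-\dbar\omega_\eps)\,e^{-\omega_\eps}F\longrightarrow0\qquad\text{in }L^1(B_r\setminus B_r').
\]
By Weyl's lemma, $H:=e^{-\omega}F$ is holomorphic in $B_r\setminus B_r'$. As $H$ is continuous in $B_r$, it is holomorphic in $B_r$ by Morera's theorem.
\end{proof}

\section{Conclusion of the proof}\label{s:conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
The set $\mathcal B(u)$ is relatively closed in $B_1$, so it suffices to show that each of its points is isolated. We place such a point at the origin as in Section \ref{s:inequality}, and take $Q$ and $\xi_+$ from Proposition \ref{p:Q}. After decreasing $r$, formula \eqref{e:trace} describes $Q$ on all of $B_r'$.

By \eqref{e:alternative} and \eqref{e:trace}, each value of $Q$ on $B_r'$ is real or purely imaginary, so $Q^2$ is real there. By \eqref{e:dbar}, we have $|\dbar(Q^2)|\le2Ct^{\alpha-1}|Q^2|$ in $B_r^+$. Lemma \ref{l:similarity} now gives
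\begin{equation}\label{e:factor}
Q^2=e^\omega H,\qquad\text{with $\omega$ continuous and $H$ holomorphic in $B_r$}.
\end{equation}
If $H\equiv0$, then $\theta_+=\theta_-$ near $0$ by \eqref{e:trace}, and so $\eta_+=\eta_-$ near $0$. The set $\{u=0\}$ then has no interior points near the origin, which contradicts $0\in\mathcal B(u)$. Hence the zeros of $H$ are isolated, and $Q(\xi_+(x))\ne0$ for all small $x\ne0$. On the other hand, \eqref{e:branching} and \eqref{e:trace} show that $Q(\xi_+(x))=0$ whenever $\gamma_+(x)$ is a branching point. The origin is therefore isolated in $\mathcal B(u)$.
\end{proof}

\begin{remark}\label{r:cusp}
Let $k\ge1$ be the order of the zero of $H$ at $0$. By \eqref{e:factor}, on a short interval on either side of $x=0$, the real function $Q(\xi_+(x))^2$ has a constant sign and its modulus is comparable to $|x|^k$. If the sign is positive, then $m_+m_-\ne1$, so $\eta_+=\eta_-$ on that interval. If it is negative, then $\theta_+-\theta_-$ has a constant sign and modulus comparable to $|x|^{k/2}$, so $\eta_+-\eta_-$ is comparable to $|x|^{1+k/2}$ there. For $\Lambda^\pm=1$, full expansions at isolated branching points are given in \cite{DSV2}.
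\end{remark}

\end{document}
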